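\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{A sharp criterion and two-sided bounds for the Jacobian of solutions to the conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
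\maketitle

\begin{abstract}
Reconstruction methods in Acousto-Electric Tomography and Current Density Imaging need two solutions of the conductivity equation with non-vanishing Jacobian, produced by boundary data that are chosen before the conductivity is known. We determine all such data in two dimensions, in full and in limited view. They are exactly the data that run once around a convex set, with pauses and jumps allowed. For these data we also determine the size of the Jacobian. If the conductivity is Dini continuous, the Jacobian is comparable to that of the harmonic extension of the same data, with constants independent of the point and of the data. The Dini condition cannot be weakened. In limited view it follows that the Jacobian vanishes exactly to first order at the uncontrolled boundary, and that the best possible dependence on the length of the controlled arc is cubic.
\end{abstract}

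{\small\noindent\textbf{\textit{Keywords---}} conductivity equation, non-vanishing Jacobian, limited view, hybrid inverse problems, Rad\'o--Kneser--Choquet theorem, quasiconformal mappings}

\section{Introduction}

Several imaging methods rely on a pair of solutions $u_1,u_2$ of
\begin{equation}\label{eq:bvp}
\begin{cases}
-\Div(\sigma\nabla u_i)=0 & \text{in }\Omega,\\
u_i=g_i & \text{on }\partial\Omega,
\end{cases}
\end{equation}
whose gradients are linearly independent, that is,
\begin{equation}\label{eq:nonvan}
J_\sigma^g(x):=\det[\nabla u_1(x)\ \nabla u_2(x)]\neq 0,\qquad x\in\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is bounded and simply connected, $\sigma$ is a symmetric positive definite conductivity, and $g=(g_1,g_2)$. In Acousto-Electric Tomography one recovers $\sigma$ from the matrix $\mathbf H$ of power densities $H_{ij}=\sigma\nabla u_i\cdot\nabla u_j$, and the reconstruction formulas divide by $\det\mathbf H=\det\sigma\,(J_\sigma^g)^2$ \cite{Amm08,MB12,AC18}. Since $\sigma$ is the unknown, one needs data for which \eqref{eq:nonvan} holds for every $\sigma$. For stability one also needs to know how large $J_\sigma^g$ is.

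For $\sigma=I$, the Rad\'o--Kneser--Choquet theorem gives \eqref{eq:nonvan} when $g$ is a homeomorphism onto a convex curve. We refer to \cite[Chapter 3]{Dur04}, which also treats discontinuous data. The theorem was extended to H\"older conductivities in \cite{BMN01} and, with an almost everywhere conclusion, to measurable ones in \cite{AN01,AN09}, building on \cite{AM94}. The closest quantitative result is due to Alessandrini and Nesi \cite{AN15}. They bound $J_\sigma^g$ below by a positive constant when $\sigma$ is H\"older continuous, not necessarily symmetric, and $g$ is a $C^{1,\alpha}$ parametrization that is convex in a quantitative sense. In the converse direction, for a fixed $\sigma$ every non-convex Jordan curve has \emph{some} parametrization whose extension is not injective (Choquet for $\sigma=I$, and \cite{AN20} in general). A criterion for invertibility in terms of the boundary values of $J_\sigma^g$ itself is given in \cite{AN21}. In three dimensions no data work for all conductivities \cite{ABD17}.

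In limited view only an arc $\Gamma\subset\partial\Omega$ is controlled, and
\begin{equation}\label{eq:lv}
g=f\ \text{ on }\Gamma,\qquad g=0\ \text{ on }\partial\Omega\setminus\Gamma .
\end{equation}
Salo and Schl\"uter \cite[Theorem 2.2]{SS22} proved \eqref{eq:nonvan} for $C^1$ domains and H\"older $\sigma$ when $f$ is a regular $C^1$ curve with linearly independent components whose tangent turns monotonically. They require a total turning of at most $2\pi$ if $g$ is continuous, and of at most $\pi$ if $g$ has one jump. They point out that these conditions are not optimal. They also observe that the Jacobian vanishes on $\partial\Omega\setminus\Gamma$, so that no bound like that of \cite{AN15} is possible, and their computations show a rapid decay as $\Gamma$ shrinks. Neumann and mixed versions of the problem are studied in \cite{Sch24,JKS22}.

In this article we find the exact condition on the data and the exact order of the Jacobian.
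\begin{itemize}
\item Theorem \ref{thm:char} shows that \eqref{eq:nonvan} holds for all $\sigma$ if and only if $g$ is convex in the sense of Definition \ref{def:convex}, up to the order of its components. For any other $g$ and any prescribed point, some polynomial isotropic conductivity makes the Jacobian vanish at that point. The sufficiency part is a moderate extension of \cite{AN01,SS22}; the necessity part appears to be new.
\item Theorem \ref{thm:two}, our main result, gives
\[
C^{-1}J_I^g(x)\le J_\sigma^g(x)\le C\,J_I^g(x)
\]
for all $x\in\Omega$ and all integrable convex $g$, together with an explicit integral comparable to both sides. Here $\Omega$ is $C^{1,\alpha}$, $\sigma$ is Dini continuous, and $C$ depends on neither $x$ nor $g$.
\item Corollary \ref{cor:lv} gives the sharp rates of degeneration in limited view.
\end{itemize}

We write the Jacobian as an integral of signed triangle areas against a $3\times3$ determinant of Poisson kernels. The positivity of determinants of this kind is a known feature of planar problems, see \cite{IM98,Fom01}. Our main task is to estimate this determinant from both sides, uniformly as its arguments collide. We use the classical factorization of a solution and its stream function through a quasiconformal map, as in \cite{AM94}, but we choose a different factorization at each point where an estimate is needed.

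\section{Main results}

We identify $\R^2$ with $\C$, and write $\D$ for the unit disc and $\T$ for its boundary. A \emph{conductivity} is a measurable symmetric matrix function $\sigma$ such that, for some $K\ge1$,
\begin{equation}\label{eq:ell}
K^{-1}|\xi|^2\le\sigma(x)\xi\cdot\xi\le K|\xi|^2\qquad\text{for a.e. $x$ and all }\xi\in\R^2 .
\end{equation}
A scalar function $\gamma$ is identified with $\gamma I$. A \emph{Dini modulus} is a nondecreasing function $\varrho\ge0$ with $\int_0^1\varrho(t)\,dt/t<\infty$. A function is Dini continuous if it has such a modulus of continuity; H\"older functions are examples. Solutions are $C^1$ in any open set where $\sigma$ is Dini continuous \cite{DK17}. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

Let $\Omega$ be a bounded Jordan domain and let $\omega_\sigma^x$ be the elliptic measure of $\sigma$ at $x$ \cite{LSW63}. The solution of \eqref{eq:bvp} is understood as
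\[
U(x)=(u_1(x),u_2(x))=\int_{\partial\Omega}g\,d\omega_\sigma^x .
\]
Let $\mathcal G$ be the class of bounded maps $g:\partial\Omega\to\R^2$ with at most countably many discontinuities. For $g\in\mathcal G$, the map $U$ is a bounded weak solution in $H^1_{\rm loc}(\Omega)$ and tends to $g(s)$ at every continuity point $s$. The values of $g$ at its discontinuities play no role, because $\omega_\sigma^x$ has no atoms. For the piecewise $C^1$ data of \cite{SS22} this is the weighted Sobolev solution used there, as one sees by approximating $g$ with Lipschitz functions and applying \cite[Theorem 3.5]{SS22}.

For $a,b\in\R^2$ let $a\wedge b=\det[a\ b]$. For a triple $\s=(s_1,s_2,s_3)$ of boundary points put
\[
A_g(\s)=(g(s_2)-g(s_1))\wedge(g(s_3)-g(s_1)),\qquad V(\s)=\prod_{i<j}|s_i-s_j| .
\]
Thus $A_g(\s)$ is twice the signed area of the triangle with vertices $g(s_j)$. We call $\s$ \emph{positive} if its points are distinct and in counterclockwise order.

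We begin with a smooth scalar conductivity $\gamma$ on $\overline\D$. Let $P_\gamma(x,s)$ be its Poisson kernel, and set
\[
v(x,s)=\begin{pmatrix}P_\gamma(x,s)\\ \nabla_xP_\gamma(x,s)\end{pmatrix}\in\R^3,\qquad
k_\gamma(x;\s)=\det[v(x,s_1)\ v(x,s_2)\ v(x,s_3)] .
\]
The matrix $\int_\T v(x,s)\,(1,g_1(s),g_2(s))\,ds$ has columns $(1,0)$, $(u_1,\nabla u_1)$ and $(u_2,\nabla u_2)$. The continuous Cauchy--Binet formula (Andr\'eief's identity) therefore gives
\begin{equation}\label{eq:three}
J_\gamma^g(x)=\frac16\int_{\T^3}A_g(\s)\,k_\gamma(x;\s)\,d\s ,\qquad g\in L^1(\T;\R^2).
\end{equation}
Both factors are antisymmetric in $\s$, so it suffices to study positive triples.

For $\gamma=1$ we have $P_1(x,s)=(1-|x|^2)/(2\pi|s-x|^2)$, and $\nabla_x\log P_1=2/(\bar s-\bar x)$ up to a term independent of $s$. The points $1/(\bar s_j-\bar x)$ lie in counterclockwise order on a circle of radius $R=(1-|x|^2)^{-1}$, at mutual distances $|s_i-s_j|/(|s_i-x||s_j-x|)$. The formula $abc/4R$ for the area of a triangle yields
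\begin{equation}\label{eq:k1}
k_1(x;\s)=\frac{(1-|x|^2)^4\,V(\s)}{4\pi^3\prod_{j}|x-s_j|^4}\qquad\text{for positive }\s .
\end{equation}
Our first result compares $k_\gamma$ with $k_1$. Regularity enters only through the quantity
\[
\mathcal D_\gamma(z)=\int_\D\frac{|\gamma(y)-\gamma(z)|}{|y-z|^2}\,dy .
\]
We write $W_\gamma=J_\gamma^{\id}$ for the Jacobian corresponding to the data $g(s)=s$.

\begin{proposition}\label{prop:kernel}
Let $\gamma\in C^\infty(\overline\D)$ satisfy $K^{-1}\le\gamma\le K$. Let $x\in\D$ and let $\s$ be positive.
\begin{enumerate}
\item[(a)] One has $k_\gamma(x;\s)>0$.
\item[(b)] If $\mathcal D_\gamma\le M$ on $\T$, then $P_\gamma\asymp P_1$ and $k_\gamma(x;\s)\asymp W_\gamma(x)\,k_1(x;\s)$.
\item[(c)] If in addition $\mathcal D_\gamma(x)\le M$, then $W_\gamma(x)\asymp1$.
\end{enumerate}
The implied constants depend only on $K$ and $M$.
\end{proposition}

\begin{proof}
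For $(c,\xi)\in\R\times\R^2$ let $p(s)=cP_\gamma(x,s)+\xi\cdot\nabla_xP_\gamma(x,s)$, and put $\delta=1-|x|^2$. We use Lemma \ref{lem:poisson}, proved in Section \ref{sec:tools}. If $\mathcal D_\gamma\le M$ on $\T$, it shows that $P_\gamma\asymp P_1$, and for $\xi\ne0$ it provides a complex polynomial $q$ of degree at most two with
\begin{equation}\label{eq:pq}
|p(s)|\asymp\frac{|q(s)|}{|s-x|^4}\quad(s\in\T),\qquad\text{and}\qquad |q(x)|\asymp|\xi|\,\delta^2\ \text{ if }\mathcal D_\gamma(x)\le M .
\end{equation}

(a) Take $M=\sup_{\overline\D}\mathcal D_\gamma$, which is finite. If $\xi\ne0$, then $q(x)\neq0$, so $p$ has at most two zeros. If $\xi=0$ and $c\ne0$, it has none. Hence the vectors $v(x,s_j)$ are linearly independent, and $k_\gamma(x;\s)\ne0$. The set of pairs $(x,\s)$ with $\s$ positive is connected, so $k_\gamma$ has one sign on it. By \eqref{eq:three} this is the sign of $W_\gamma$. It is positive because $\int_\D W_\gamma\,dx=\pi$, the integral of a Jacobian being determined by the boundary values.

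(b) The ratio $\rho(\s)=k_\gamma(x;\s)/k_1(x;\s)$ is a positive symmetric function of three distinct points. Fix $s_1\ne s_2$. The function $s\mapsto k_\gamma(x;s_1,s_2,s)$ has the form $p(s)$, and its zeros are exactly $s_1$ and $s_2$. Hence $\xi\neq0$, and $q(y)$ is a nonzero multiple of $(y-s_1)(y-s_2)$. Comparing \eqref{eq:pq} with \eqref{eq:k1} we obtain
\[
\rho(s_1,s_2,s)\asymp\rho(s_1,s_2,s')\qquad\text{for all }s,s'\notin\{s_1,s_2\}.
\]
One can pass from any triple to any other by changing one point at a time, in at most six steps, through a triple disjoint from both. Thus $\sup\rho\lesssim\inf\rho$. Now apply \eqref{eq:three} with $g=\id$. Since $A_{\id}k_1\ge0$ and $W_1=1$, the number $W_\gamma(x)$ is a weighted average of $\rho$. Therefore $\rho\asymp W_\gamma(x)$.

(c) Let $\kappa(s)=\nabla_xP_\gamma(x,s)/P_\gamma(x,s)$. Take $c=0$ and a unit vector $\xi$. Then $p$ has mean zero, because $\int_\T P_\gamma\,ds=1$, so it has two distinct zeros $s_1,s_2$. By \eqref{eq:pq} and $P_\gamma\asymp P_1$,
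\[
|\xi\cdot\kappa(s)|\asymp\frac{\delta\,|s-s_1||s-s_2|}{|s-x|^2|s_1-x||s_2-x|}
=\frac1\delta\,|m(s)-m(s_1)|\,|m(s)-m(s_2)|,
\]
where $m(y)=(y-x)/(1-\bar xy)$. The maximum over $s\in\T$ of the product of the last two factors lies in $[1,4]$. As $\xi\cdot\kappa(s_1)=0$, the set $\kappa(\T)$ has width $\asymp\delta^{-1}$ in every direction. The largest triangle with vertices in this set then has area $\asymp\delta^{-2}$: for the lower bound, take two points realizing the diameter and the point farthest from the line through them. This says that
\[
\max_{\s}\frac{|k_\gamma(x;\s)|}{\prod_jP_\gamma(x,s_j)}\asymp\delta^{-2}.
\]
The same holds for $\gamma=1$. By (b) the quotient of the two maxima is comparable to $W_\gamma(x)$, so $W_\gamma(x)\asymp1$.
\end{proof}

Formula \eqref{eq:three} suggests the following condition on the data.

\begin{definition}\label{def:convex}
A map $g\in\mathcal G$ is \emph{convex} if $A_g(\s)\ge0$ for every positive triple of continuity points, with strict inequality for at least one such triple. If $\partial\Omega$ is $C^1$, a map $g\in L^1(\partial\Omega;\R^2)$ is \emph{convex} if $A_g\ge0$ for almost every positive triple, with strict inequality on a set of positive measure.
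\end{definition}

The two notions agree when both apply. Geometrically, $g$ goes once counterclockwise around the boundary of a convex set. It may pause and it may jump forward, but it does not stay on a line.

General conductivities are reduced to scalar ones by isothermal coordinates \cite{AIM09}. There is a $K$-quasiconformal map $\Phi:\Omega\to\D$ with Beltrami coefficient
\begin{equation}\label{eq:mu}
\mu_\Phi=\frac{\sigma_{22}-\sigma_{11}-2i\sigma_{12}}{\sigma_{11}+\sigma_{22}+2\sqrt{\det\sigma}} .
\end{equation}
It extends to a homeomorphism of the closures, and it transforms $\sigma$ into the scalar conductivity $\gamma=\sqrt{\det\sigma}\circ\Phi^{-1}$. In particular
\begin{equation}\label{eq:iso}
J_\sigma^g=\det D\Phi\cdot\big(J_\gamma^{g\circ\Phi^{-1}}\circ\Phi\big)\quad\text{a.e.}
\end{equation}
The map $\Phi$ preserves null sets, and $\det D\Phi>0$ a.e. We fix a Riemann map $\varphi:\D\to\Omega$ and normalize by $\Phi(\varphi(0))=0$.

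The stream function $\tilde u$ of a solution $u$ is defined by $\nabla\tilde u=(\sigma\nabla u)^\perp$, where $\perp$ is the rotation by $\pi/2$. The map $u+i\tilde u$ is quasiregular. We need one result of Alessandrini and Nesi (\cite{AN01}; see also \cite[Sections 2 and 3]{AN09}). \emph{Let $U$ be a pair of solutions in a simply connected domain. If $\xi\cdot U+i\,\xi\cdot\tilde U$ is locally injective for every $\xi\ne0$, then $U$ is locally injective and $\log|\det DU|$ is locally in BMO. In particular $\det DU\neq0$ a.e.}

\begin{theorem}\label{thm:char}
Let $\Omega$ be a bounded Jordan domain and let $g\in\mathcal G$. The following are equivalent.
\begin{enumerate}
\item[(a)] One of the maps $(g_1,g_2)$ and $(g_2,g_1)$ is convex.
\item[(b)] For every conductivity $\sigma$, one has $J_\sigma^g\ne0$ almost everywhere in $\Omega$, and at every point near which $\sigma$ is Dini continuous.
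\item[(c)] There is $x_0\in\Omega$ such that $J_\sigma^g(x_0)\ne0$ for all $\sigma=h^2I$, where $h$ is a harmonic polynomial that is positive on $\overline\Omega$.
\end{enumerate}
If $g$ is convex, the Jacobian in (b) is positive.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $g$ be convex. By \eqref{eq:iso} we may first assume that $\Omega=\D$ and $\sigma=\gamma$ is scalar. Let $\gamma_n$ be the smooth approximations in Lemma \ref{lem:approx}, with solutions $U_n$. By \eqref{eq:three} and Proposition \ref{prop:kernel}(a) we have $J_{\gamma_n}^g>0$. The lemma then gives $J_\gamma^g\ge0$ a.e.

Fix $\xi\ne0$, and let $u=\xi\cdot U$ and $F=u+i\tilde u$. The function $u$ is nonconstant, since $\xi\cdot g$ takes different values at two continuity points. The corresponding maps $F_n$ are local diffeomorphisms. With suitable additive constants they converge to $F$ in $H^1_{\rm loc}$, and hence locally uniformly by interior H\"older estimates. Write $F_n=h_n\circ\chi_n$, where $h_n$ is holomorphic and $\chi_n$ is a $K$-quasiconformal self-map of $\D$ fixing $0$. Along a subsequence, $\chi_n$ and $h_n$ converge locally uniformly to a quasiconformal map $\chi$ and a nonconstant holomorphic function $h$. By Hurwitz's theorem $h'$ has no zeros, so $F=h\circ\chi$ is locally injective. The result quoted above gives $J_\gamma^g>0$ a.e.

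Return to the original domain, where $F=u+i\tilde u$ is again locally injective. Suppose that $\sigma$ is Dini continuous near $x$, with modulus $\varrho$. After an affine change of variables and multiplication of $\sigma$ by a constant, we may assume $x=0$ and $\sigma(0)=I$. The Beltrami coefficient of $F$ at $y$ is then $O(\varrho(C|y|))$ near $0$. Let $\chi$ be the quasiconformal map of the sphere fixing $0,1,\infty$ that has this coefficient near $0$ and is conformal elsewhere. Near $0$ we have $F=h\circ\chi$ with $h$ holomorphic and $h'(0)\ne0$. Lemma \ref{lem:twb} gives $|F(y)-F(0)|\gtrsim|y|$, and so $\nabla u(0)\ne0$. Since $\xi$ was arbitrary, $J_\sigma^g(x)\ne0$. It is positive by continuity.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). For $b\in C(\partial\Omega)$ let $w_0,w_1,w_2$ be the harmonic extensions of $b,bg_1,bg_2$. Let $B(b)$ be the determinant with columns $(w_i(x_0),\nabla w_i(x_0))$. Then $B$ is continuous on $C(\partial\Omega)$. If $h>0$ and $w$ are harmonic, the classical Liouville substitution gives $\Div(h^2\nabla(w/h))=0$. Thus for $\sigma=h^2I$ and $b=h$ we have $w_0=h$ and $u_i=w_i/h$, whence
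\[
B(h)=h(x_0)^3J_\sigma^g(x_0).
\]
The harmonic polynomials that are positive on $\overline\Omega$ form a convex set, on which $B$ does not vanish. After possibly interchanging $g_1$ and $g_2$, we have $B>0$ on this set. Harmonic polynomials are dense in $C(\partial\Omega)$ by Walsh's theorem \cite{Wal29}. Together with the maximum principle this shows that $B(b)\ge0$ for every continuous $b\ge0$.

A conformal map multiplies $B$ by a positive constant, so we may now assume $\Omega=\D$. Let $\s$ be a positive triple of continuity points. Let $b_n$ be the sum of three tent functions of integral one and width $1/n$, centred at $s_1,s_2,s_3$. With $v$ formed from $P_1$, we get
\[
0\le\lim_{n\to\infty}B(b_n)=\det\sum_{j=1}^3v(x_0,s_j)\,(1,g_1(s_j),g_2(s_j))=k_1(x_0;\s)A_g(\s).
\]
Hence $A_g(\s)\ge0$. If equality held for all such triples, the values of $g$ at its continuity points would lie on a line. The Jacobian would then vanish identically, contrary to (c).
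\end{proof}

We turn to the size of the Jacobian. If $\partial\Omega$ is $C^1$ and $g\in L^1(\partial\Omega;\R^2)$, put $d(x)=\dist(x,\partial\Omega)$ and
\begin{equation}\label{eq:I}
\mathcal I_g(x)=d(x)^4\int_{(\partial\Omega)^3}\frac{|A_g(\s)|\,V(\s)}{|x-s_1|^4|x-s_2|^4|x-s_3|^4}\,d\s .
\end{equation}
In the disc we need regularity of the conductivity only at the boundary. Any interior roughness is absorbed by the weight $W_\gamma$, which does not depend on the data and is positive a.e.\ by Theorem \ref{thm:char}.

\begin{proposition}\label{prop:disc}
Let $\gamma:\overline\D\to[K^{-1},K]$ be a Borel function, let $\varrho$ be a Dini modulus, and let $E$ be a measurable set with $\T\subset E\subset\overline\D$. Assume that
\begin{equation}\label{eq:E}
|\gamma(y)-\gamma(z)|\le\varrho(|y-z|)\qquad\text{for all }y\in\overline\D,\ z\in E .
\end{equation}
Then $\omega_\gamma^x$ has a density comparable to $P_1(x,\cdot)$, and for $g\in L^1(\T;\R^2)$ one has, a.e.\ in $\D$,
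\[
|J_\gamma^g|\lesssim W_\gamma\,\mathcal I_g,\qquad\text{and}\qquad J_\gamma^g\asymp W_\gamma\,\mathcal I_g\ \text{ if $g$ is convex}.
\]
Moreover $W_\gamma\asymp1$ a.e.\ in $E$. The constants depend only on $K$ and $\varrho$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx}(c), the approximations $\gamma_n$ satisfy $\mathcal D_{\gamma_n}\le M$ on $E$, with $M$ depending only on $\varrho$. For $\gamma_n$ all the assertions follow from Proposition \ref{prop:kernel}, \eqref{eq:three} and \eqref{eq:k1}, with constants independent of $n$. The bounds on the density pass to the limit by Lemma \ref{lem:approx}(a). By Lemma \ref{lem:approx}(b), along a subsequence $J_{\gamma_n}^g\to J_\gamma^g$ and $W_{\gamma_n}\to W_\gamma$ a.e. This gives the remaining bounds.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\Omega$ be a bounded simply connected $C^{1,\alpha}$ domain. Let $\sigma$ satisfy \eqref{eq:ell} and be Dini continuous on $\overline\Omega$ with modulus $\varrho$. There is $C=C(\Omega,K,\varrho)$ such that, for every convex $g\in L^1(\partial\Omega;\R^2)$ and every $x\in\Omega$,
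\begin{equation}\label{eq:main}
C^{-1}\mathcal I_g(x)\le J_\sigma^g(x)\le C\,\mathcal I_g(x),\qquad
C^{-1}J_I^g(x)\le J_\sigma^g(x)\le C\,J_I^g(x).
\end{equation}
The bound $|J_\sigma^g|\le C\,\mathcal I_g$ holds for every $g\in L^1(\partial\Omega;\R^2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bilip}, the map $\Phi$ is bi-Lipschitz with a constant depending only on $\Omega$, $K$ and $\varrho$. Hence $\det D\Phi\asymp1$, $\mathcal I_{g\circ\Phi^{-1}}\circ\Phi\asymp\mathcal I_g$, and $\gamma=\sqrt{\det\sigma}\circ\Phi^{-1}$ has a controlled Dini modulus. Proposition \ref{prop:disc} with $E=\overline\D$ shows that the solution is defined for integrable data. Combined with \eqref{eq:iso}, it gives the bounds involving $\mathcal I_g$ almost everywhere. They hold everywhere because both sides are continuous. Applying them also to the conductivity $I$ gives the comparison with $J_I^g$.
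\end{proof}

In limited view the estimate reduces to a single number attached to the data,
\[
Q(f)=\int_\Gamma\int_\Gamma|f(s)\wedge f(t)|\,|s-t|\,ds\,dt .
\]

\begin{corollary}\label{cor:lv}
Let $\Omega$ and $\sigma$ be as in Theorem \ref{thm:two}, and let $\Gamma$ be a closed arc whose complement in $\partial\Omega$ has length at least $\ell_0>0$. Let $g$ be given by \eqref{eq:lv} with $f\in L^1(\Gamma;\R^2)$. If $g$ is convex, then
\begin{equation}\label{eq:rates}
C^{-1}Q(f)\,d(x)\le J_\sigma^g(x)\le C\,\frac{Q(f)\,d(x)}{\dist(x,\Gamma)^6}\qquad\text{for all }x\in\Omega,
\end{equation}
where $C=C(\Omega,K,\varrho,\ell_0)$. The upper bound holds for $|J_\sigma^g|$ without convexity.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:two} it suffices to estimate $\mathcal I_g(x)$. Write $d=d(x)$.

\emph{Upper bound.} We have $A_g(\s)=g(s_1)\wedge g(s_2)+g(s_2)\wedge g(s_3)+g(s_3)\wedge g(s_1)$. By symmetry,
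\[
\mathcal I_g(x)\le3d^4\int_\Gamma\int_\Gamma\frac{|f(s)\wedge f(t)|\,|s-t|}{|x-s|^4|x-t|^4}\int_{\partial\Omega}\frac{|r-s||r-t|}{|x-r|^4}\,dr\,ds\,dt .
\]
Since $|r-s|\le2|x-r||x-s|/d$ and $\int_{\partial\Omega}|x-r|^{-2}dr\lesssim1/d$, the inner integral is $\lesssim|x-s||x-t|/d^3$. The upper bound follows.

\emph{Lower bound.} Let $\mathcal E(g)=\int_{(\partial\Omega)^3}|A_g|V\,d\s$. We first show, for arbitrary $g$, that
\begin{equation}\label{eq:low}
\mathcal I_g(x)\gtrsim d\,\mathcal E(g).
\end{equation}
Let $\Sigma$ be a boundary arc of length $d$ containing a point nearest to $x$, so that $|x-r|\le2d$ for $r\in\Sigma$. Call $r$ \emph{far} from $t$ if $|r-t|\ge\varepsilon d$. For a small $\varepsilon=\varepsilon(\Omega)$ and any triple $\s$, the points $r\in\Sigma$ that are far from $s_1,s_2,s_3$ form a set of length at least $d/2$. For every $r$ we have
\[
|A_g(\s)|\le|A_g(r,s_2,s_3)|+|A_g(s_1,r,s_3)|+|A_g(s_1,s_2,r)| .
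\]
Multiply by $V(\s)$, integrate in $r$ over the set just described, and then integrate in $\s$. By symmetry, and since $V(\s)\lesssim|s_2-s_3|$, we get
\[
d\,\mathcal E(g)\lesssim\int_S|A_g(r,s,t)|\,|s-t|\,dr\,ds\,dt,
\]
where $S$ is the set of triples with $r\in\Sigma$ far from $s$ and $t$. On $S$ we have $|x-s|\le2d+|r-s|\lesssim|r-s|$, and likewise for $t$. As $\Omega$ is bounded, it follows that
\[
|s-t|\lesssim\frac{d^4\,V(r,s,t)}{|x-r|^4|x-s|^4|x-t|^4}\qquad\text{on }S .
\]
This proves \eqref{eq:low}. Finally, if $s,t\in\Gamma$ and $r\notin\Gamma$, then $A_g(s,t,r)=f(s)\wedge f(t)$. Also $\int_{\partial\Omega\setminus\Gamma}|r-s||r-t|\,dr\gtrsim\ell_0^3$. Hence $\mathcal E(g)\gtrsim\ell_0^3\,Q(f)$.
\end{proof}

\begin{remark}\label{rem:dini}
The Dini condition in Theorems \ref{thm:char}(b) and \ref{thm:two} cannot be replaced by any weaker modulus of continuity. Let $\varrho\le1$ be a concave modulus of continuity with $\int_0^1\varrho(t)\,dt/t=\infty$. Then there is a conductivity in $\D$ with modulus of continuity $C\varrho$ for which $U$ is $C^1$ and $J_\sigma^{\id}(0)=0$.
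\end{remark}

\begin{proof}
We adapt Meyers' example, which is recalled in \cite[Section 3]{AN15}. Put $a(r)=1+\varrho(r)$ and $\Theta(r)=r\exp(-\int_r^1\varrho(t)\,dt/t)$, so that $r\Theta'=a\Theta$. Let $\sigma$ have the eigenvalue $1/a$ in the radial direction and $a$ in the angular direction. By concavity of $\varrho$, it has modulus of continuity $C\varrho$. Since $(r\Theta'/a)'=a\Theta/r$, the $C^1$ map $U(y)=\Theta(|y|)y/|y|$ solves \eqref{eq:bvp} with $g=\id$. Finally $\Theta(r)/r\to0$ as $r\to0$, so $DU(0)=0$.
\end{proof}

\begin{remark}
On a $C^{1,\alpha}$ domain, Theorem \ref{thm:char} holds for all $g\in L^1$ if (b) is restricted to conductivities that are Dini continuous on $\overline\Omega$. Sufficiency is contained in Theorem \ref{thm:two}. For necessity, use Lebesgue points in place of continuity points.
\end{remark}

\begin{remark}
There is also a comparison theorem on Lipschitz Jordan domains, and in particular on the $C^1$ domains of \cite{SS22}. Assume only that $\det\sigma$ is Dini continuous on $\overline\Omega$, and let $\hat\sigma=\sigma/\sqrt{\det\sigma}$. Then $J_\sigma^g\asymp J_{\hat\sigma}^g$ a.e., uniformly over convex $g\in\mathcal G$. For isotropic $\sigma$ this is again the comparison with $J_I^g$. A similar role of $\det\sigma$ was found in \cite{AN14} for the dilatation of $U$.
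\end{remark}

\begin{proof}
The Riemann map $\varphi$ is H\"older continuous \cite{Pom92}, and so is $(\Phi\circ\varphi)^{-1}$ by Mori's theorem. Thus $\Phi^{-1}$ is H\"older continuous and $\gamma$ is Dini continuous. The same map $\Phi$ transforms $\hat\sigma$ into $1$. Now apply Proposition \ref{prop:disc} to $\gamma$ and to $1$, and use \eqref{eq:iso}.
\end{proof}

\section{Distortion estimates and the Poisson kernel}\label{sec:tools}

On the Riemann sphere $\Ch$ we use the chordal distance and the spherical area,
\[
[y,z]=\frac{|y-z|}{\sqrt{1+|y|^2}\sqrt{1+|z|^2}},\qquad dS(y)=\frac{dy}{(1+|y|^2)^2}.
\]
We write $K_\chi(y)$ for the pointwise dilatation of a quasiconformal map $\chi$, and $y^*=1/\bar y$. We use the following standard facts \cite{LV73,AIM09}. The $K$-quasiconformal maps of $\Ch$ that fix $0,1,\infty$, together with their inverses, are equicontinuous. They satisfy $\max|\chi|\le C(K)\min|\chi|$ on each circle centred at $0$. Every $H^1_{\rm loc}$ solution of the Beltrami equation of $\chi$ has the form $h\circ\chi$ with $h$ holomorphic.

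The first lemma is the classical modulus estimate behind the Teichm\"uller--Wittich--Belinski\u{\i} theorem \cite[Chapter V]{LV73}. We include the proof because uniformity is essential.

\begin{lemma}\label{lem:twb}
Let $\chi$ be a $K$-quasiconformal map of $\Ch$ that fixes $0$ and $\infty$, with $M^{-1}\le|\chi(1)|\le M$. Suppose that $z\in\Ch$ and
\[
\int_{\Ch}\frac{K_\chi(y)-1}{[y,z]^2}\,dS(y)\le M .
\]
Then $[\chi(y),\chi(z)]\asymp[y,z]$ for all $y\in\Ch$, with constants depending only on $K$ and $M$.
\end{lemma}

\begin{proof}
Precompose $\chi$ with a rotation taking $0$ to $z$, and postcompose with the M\"obius map that makes $0,1,\infty$ fixed points. By equicontinuity this M\"obius map is uniformly bi-Lipschitz. We may therefore assume that $z=0$ and that $\chi$ fixes $0,1,\infty$. For $|y|\ge1/2$ the claim follows from equicontinuity.

Let $r<1/2$ and $L=\log(1/r)$. Let $L'$ be the conformal modulus of the image of $\{r<|y|<1\}$, normalized so that this annulus itself has modulus $L$. Put
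\[
X=\frac1{2\pi}\int_{r<|y|<1}\frac{K_\chi(y)-1}{|y|^2}\,dy\le\frac M\pi .
\]
If a metric $\lambda$ is admissible for a curve family, the modulus of the image family is at most $\int K_\chi\lambda^2\,dy$. Apply this with $\lambda=1/(L|y|)$ to the curves joining the two circles, and with $\lambda=1/(2\pi|y|)$ to the curves separating them. We obtain $1/L'\le(L+X)/L^2$ and $L'\le L+X$, so $|L'-L|\le X$. The bound on circles gives $L'=-\log|\chi(y)|+O(1)$ for $|y|=r$. Hence $|\chi(y)|\asymp|y|$.
\end{proof}

The next lemma says that the gradient of a solution with logarithmic poles has the size of a rational function. The rational function is the same at all points where the conductivity satisfies a Dini bound.

\begin{lemma}\label{lem:sphere}
Let $\gamma:\Ch\to[K^{-1},K]$ be Lipschitz, and let $y_1,\dots,y_n\in\Ch$ be distinct, where $2\le n\le4$. Suppose that $w$ solves $\Div(\gamma\nabla w)=0$ off these points and tends to $+\infty$ or $-\infty$ at each of them. Let $c_j$ be the flux of $\gamma\nabla w$ through a small circle around $y_j$. Then there are $N>0$ and points $z_1,\dots,z_{n-2}\in\Ch$, not necessarily distinct, with the following property. If $z\in\C$ and
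\begin{equation}\label{eq:sphdini}
\int_{\Ch}\frac{|\gamma(y)-\gamma(z)|}{[y,z]^2}\,dS(y)\le M,
\end{equation}
then, with constants depending only on $K$ and $M$,
\begin{align}
(1+|z|^2)\,|\nabla w(z)|&\asymp N\,\frac{\prod_i[z,z_i]}{\prod_j[z,y_j]}&&\text{if }z\notin\{y_1,\dots,y_n\},\label{eq:grad}\\
|c_l|&\asymp N\,\frac{\prod_i[z,z_i]}{\prod_{j\ne l}[z,y_j]}&&\text{if }z=y_l.\label{eq:res}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a family of factorizations.} Away from the poles, $w$ is $C^1$ and locally has a stream function $\tilde w$. For $a\in[K^{-1},K]$ put $F_a=w+i\tilde w/a$. Its differential is single-valued, with orthogonal rows $\nabla w$ and $(\gamma/a)(\nabla w)^\perp$. Thus $F_a$ is quasiregular, with dilatation at most $\max(\gamma/a,a/\gamma)$.

Let $\chi=\chi_a$ be the quasiconformal map of $\Ch$ that fixes $0,1,\infty$ and has the same Beltrami coefficient as $F_a$, taken to be zero where $\nabla w=0$. Then
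\begin{equation}\label{eq:Kchi}
K_\chi\le K^2,\qquad K_\chi-1\le K|\gamma-a| .
\end{equation}
Locally $F_a=h\circ\chi$ with $h$ holomorphic, and $dh$ is a single-valued holomorphic differential off the points $\chi(y_j)$. The harmonic function $\operatorname{Re}h=w\circ\chi^{-1}$ tends to $\pm\infty$ at $\chi(y_j)$. By B\^ocher's theorem, $dh$ has a simple pole there. The period of $\operatorname{Im}h$ around it is $c_j/a$, so the residue has absolute value $|c_j|/(2\pi a)$.

A meromorphic differential on $\Ch$ with $n$ simple poles has $n-2$ zeros. The order of $dh$ at $\chi(y)$ is the local degree of $F_a$ at $y$ minus one. The maps $F_a$ differ from one another by orientation-preserving linear maps of the target, so this local degree \emph{does not depend on $a$}. Hence there are points $z_1,\dots,z_{n-2}$, independent of $a$, and numbers $N_a>0$ such that
\begin{equation}\label{eq:dh}
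(1+|\zeta|^2)\,|h'(\zeta)|=N_a\,\frac{\prod_i[\zeta,\chi(z_i)]}{\prod_j[\zeta,\chi(y_j)]} .
\end{equation}

\emph{Step 2: the numbers $N_a$ are comparable.} There are at most six points $z_i,y_j$. So for an absolute constant $r_0>0$ there is a chordal disc $\mathcal B$ of radius $r_0$ at distance at least $r_0$ from all of them. Define $N^2=\int_{\mathcal B}|\nabla w|^2dy$. By equicontinuity, $\chi(\mathcal B)$ has spherical area $\asymp1$, and the quotient in \eqref{eq:dh} is $\asymp1$ on $\chi(\mathcal B)$. Therefore
\[
N^2\asymp\int_{\mathcal B}\det DF_a\,dy=\int_{\chi(\mathcal B)}|h'(\zeta)|^2\,d\zeta\asymp N_a^2 ,
\]
with constants depending only on $K$.

\emph{Step 3: the choice of $a$.} Given $z$ satisfying \eqref{eq:sphdini}, take $a=\gamma(z)$. By \eqref{eq:Kchi} and Lemma \ref{lem:twb},
\begin{equation}\label{eq:atz}
[\chi(y),\chi(z)]\asymp[y,z]\qquad\text{for all }y\in\Ch .
\end{equation}
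If $z$ is not a pole, then $DF_a(z)$ is $|\nabla w(z)|$ times a rotation. Divide the identity $F_a(y)-F_a(z)=h(\chi(y))-h(\chi(z))$ by $[y,z]$ and let $y\to z$. By \eqref{eq:atz},
\[
(1+|z|^2)\,|\nabla w(z)|\asymp(1+|\chi(z)|^2)\,|h'(\chi(z))| .
\]
Now \eqref{eq:grad} follows from \eqref{eq:dh}, Step 2, and \eqref{eq:atz} applied with $y=z_i$ and $y=y_j$. If $z=y_l$, multiply \eqref{eq:dh} by $[\zeta,\chi(z)]$ and let $\zeta\to\chi(z)$. The left side tends to $|c_l|/(2\pi a)$, and \eqref{eq:res} follows in the same way.
\end{proof}

We apply this to Green's functions reflected in the unit circle.

\begin{lemma}\label{lem:poisson}
Let $\gamma\in C^\infty(\overline\D)$ satisfy $K^{-1}\le\gamma\le K$, and suppose that $\mathcal D_\gamma\le M$ on $\T$. Then $P_\gamma\asymp P_1$. Moreover, given $x\in\D$, $c\in\R$ and $\xi\in\R^2\setminus\{0\}$, there is a polynomial $q$ of degree at most two such that
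\[
|cP_\gamma(x,s)+\xi\cdot\nabla_xP_\gamma(x,s)|\asymp\frac{|q(s)|}{|s-x|^4},\qquad s\in\T .
\]
If also $\mathcal D_\gamma(x)\le M$, then $|q(x)|\asymp|\xi|(1-|x|^2)^2$. The constants depend only on $K$ and $M$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a Lipschitz function on $\Ch$ by $\gamma(y^*)=\gamma(y)$. The reflection is an isometry, and $[y^*,z]\ge[y,z]$ for $y,z\in\overline\D$. Hence for $z\in\overline\D$ the integral in \eqref{eq:sphdini} is at most $4\mathcal D_\gamma(z)$.

Let $G$ be the Dirichlet Green's function, so that $P_\gamma(x,s)=-\gamma(s)\partial_\nu G(x,s)$. Let $m\in\{1,2\}$, and take distinct points $x_j\in\D$ and nonzero real numbers $b_j$, $1\le j\le m$. Put $w=\sum_jb_jG(x_j,\cdot)$ in $\overline\D$ and $w(y^*)=-w(y)$. Then $w$ satisfies the hypotheses of Lemma \ref{lem:sphere}, with the $2m$ poles $x_j,x_j^*$ and with flux $-b_j$ at $x_j$. On $\T$ we have $\gamma|\nabla w|=|\sum_jb_jP_\gamma(x_j,\cdot)|$.

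For $y\in\overline\D$ one has $[y,x_j]\asymp|y-x_j|$ and $[y,x_j^*]\asymp|1-\bar x_jy|$. Also $N\prod_i[y,z_i]\asymp|q_0(y)|$, where
\[
q_0(y)=N\prod_i\frac{y-z_i}{\sqrt{1+|z_i|^2}}
\]
and a factor with $z_i=\infty$ is read as $1$. The degree of $q_0$ is at most $2m-2$, and \eqref{eq:grad} becomes
\begin{equation}\label{eq:comb}
\Big|\sum_jb_jP_\gamma(x_j,s)\Big|\asymp\frac{|q_0(s)|}{\prod_j|s-x_j|^2},\qquad s\in\T .
\end{equation}
If $m=2$ and $\mathcal D_\gamma(x_1)\le M$, then \eqref{eq:res} becomes
\begin{equation}\label{eq:norm}
|q_0(x_1)|\asymp|b_1|\,|x_1-x_2|\,(1-|x_1|^2)\,|1-\bar x_2x_1| .
\end{equation}

For $m=1$ the polynomial $q_0$ is constant. Since $P_\gamma(x,\cdot)$ and $P_1(x,\cdot)$ both have integral one, \eqref{eq:comb} gives $P_\gamma\asymp P_1$.

For $m=2$ and small $\varepsilon>0$, choose
\[
x_1=x,\qquad x_2=x+\varepsilon\xi,\qquad b_1=c-1/\varepsilon,\qquad b_2=1/\varepsilon .
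\]
As $\varepsilon\to0$, the sum in \eqref{eq:comb} converges uniformly on $\T$ to $cP_\gamma+\xi\cdot\nabla_xP_\gamma$. The corresponding polynomials $q_0$ are therefore bounded on $\T$, and a subsequence converges to a polynomial $q$ of degree at most two. Since $|b_1||x_1-x_2|\to|\xi|$, passing to the limit in \eqref{eq:comb} and \eqref{eq:norm} proves the lemma.
\end{proof}

The remaining two lemmas remove the assumptions that the conductivity is smooth and scalar.

\begin{lemma}\label{lem:approx}
Let $\gamma:\overline\D\to[K^{-1},K]$ be a Borel function. Extend it by $\gamma(y)=\gamma(y/|y|)$ for $|y|>1$, and let $\gamma_n$ be its mollification at scale $1/n$.
\begin{enumerate}
\item[(a)] For each $x\in\D$, the measures $\omega_{\gamma_n}^x$ converge weakly to $\omega_\gamma^x$.
\item[(b)] Suppose that $g\in\mathcal G$, or that $g\in L^1(\T;\R^2)$ and $P_{\gamma_n}\lesssim P_1$ uniformly in $n$. Then the solutions with data $g$ converge in $H^1_{\rm loc}(\D)$.
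\item[(c)] If \eqref{eq:E} holds, then $\mathcal D_{\gamma_n}\le C(\varrho)$ on $E$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u_n$ and $u$ be the solutions for $\gamma_n$ and $\gamma$ with the same data. Then
\begin{equation}\label{eq:diff}
\Div(\gamma_n\nabla(u_n-u))=\Div((\gamma-\gamma_n)\nabla u),
\end{equation}
and $\gamma_n\to\gamma$ boundedly and a.e. For Lipschitz data the energy estimate gives $u_n\to u$ in $H^1(\D)$. The convergence is locally uniform by interior H\"older estimates. Since Lipschitz functions are dense in $C(\T)$, this proves (a).

(b) If $g\in\mathcal G$, then $g$ is bounded and continuous $\omega_\gamma^x$-a.e., so $u_n(x)\to u(x)$ by (a). In the second case the same conclusion follows by approximating $g$ in $L^1$ with continuous functions. In both cases the $u_n$ are locally uniformly bounded, so they converge in $L^2_{\rm loc}$. The Caccioppoli inequality for \eqref{eq:diff} then gives convergence of the gradients.

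(c) The extended function satisfies \eqref{eq:E} for all $y\in\C$. Let $z\in E$. If $|y-z|\ge1/n$, then $|\gamma_n(y)-\gamma_n(z)|\le2\varrho(2|y-z|)$. If $|y-z|<1/n$, then $|\nabla\gamma_n(y)|\lesssim n\varrho(2/n)$. Hence $\mathcal D_{\gamma_n}(z)\lesssim\int_0^4\varrho(t)\,dt/t+\varrho(2)$.
\end{proof}

\begin{lemma}\label{lem:bilip}
Under the assumptions of Theorem \ref{thm:two}, the map $\Phi:\overline\Omega\to\overline\D$ is bi-Lipschitz with a constant depending only on $\Omega$, $K$ and $\varrho$.
\end{lemma}

\begin{proof}
By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom92}, $\varphi'$ is H\"older continuous and nonzero on $\overline\D$, and $\varphi$ is bi-Lipschitz. It is thus enough to treat $\psi=\Phi\circ\varphi$. By \eqref{eq:mu}, its Beltrami coefficient $\mu=(\mu_\Phi\circ\varphi)\overline{\varphi'}/\varphi'$ has a Dini modulus $\varrho_1$ on $\overline\D$ that depends only on $\Omega$, $K$ and $\varrho$. Extend $\psi$ to $\Ch$ by $\psi(y^*)=\psi(y)^*$, and keep the notation $\mu$ for its coefficient.

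Fix $z\in\overline\D$. We construct a model map $\Lambda$ whose Beltrami coefficient matches $\mu$ at $z$. If $|z|\le1/2$, let $\Lambda(y)=y+\mu(z)\bar y$. If $|z|>1/2$, define $\tau$ by $(\tau-1)/(\tau+1)=\mu(z)\bar z/z$, and put
\[
\Lambda(y)=y\,\max(|y|,1/4)^{\tau-1}\quad(|y|\le1),\qquad\Lambda(y^*)=\Lambda(y)^* .
\]
Here $\tau$ lies in a compact subset of the right half-plane determined by $K$, and $\mu_\Lambda(y)=\mu(z)(\bar z/z)(y/\bar y)$ for $1/4<|y|<1$. In both cases $\Lambda$ fixes $0$ and $\infty$ and is uniformly bi-Lipschitz in the chordal metric. Moreover,
\[
|\mu(y)-\mu_\Lambda(y)|\lesssim\min\{1,\ \varrho_1(|y-z|)+|y-z|\}\qquad\text{for a.e. }y\in\C .
\]
For $|y|<1$ this is immediate. For $|y|>1$ it is trivial in the first case, and in the second case it follows by reflection, because $|y^*-z|\le|y-z|$.

The dilatation of $\chi=\psi\circ\Lambda^{-1}$ satisfies $K_\chi(\Lambda(y))-1\lesssim|\mu(y)-\mu_\Lambda(y)|$. So Lemma \ref{lem:twb} applies to $\chi$ at the point $\Lambda(z)$, with uniform constants. It gives $[\psi(y),\psi(z)]\asymp[\Lambda(y),\Lambda(z)]\asymp[y,z]$ for all $y$, which is the claim.
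\end{proof}

\section{Examples}

\subsection{Admissible data in limited view}

Let $\Gamma$ be a proper closed arc, oriented counterclockwise. By Definition \ref{def:convex}, data $g\in\mathcal G$ of the form \eqref{eq:lv} are convex exactly when $f_1,f_2$ are linearly independent on the continuity points and
\[
f(s_1)\wedge f(s_2)\ge0,\qquad A_f(s_1,s_2,s_3)\ge0
\]
for all continuity points $s_1<s_2<s_3$ in $\Gamma$. The data in \cite[Theorem 2.2]{SS22} satisfy condition (c) of Theorem \ref{thm:char}, so they are convex up to the order of the components.

Many other data are admissible. Let $\theta:\Gamma\to(0,2\pi)$ be any nondecreasing function that is not constant in the interior of $\Gamma$. Then
\[
f=(\cos\theta-1,\ \sin\theta)
\]
gives convex data, since its values follow a circle through the origin in cyclic order. Here $g$ jumps at both ends of $\Gamma$, it may have infinitely many further jumps, and the total turning can be arbitrarily close to $2\pi$.

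Two adjacent electrodes, on which $f=(1,0)$ and $f=(0,1)$ respectively, also give convex data. If a grounded gap is inserted between them, however small, then $A_g$ takes both signs on positive triples. In that case, for any $x_0\in\Omega$ there is a polynomial isotropic conductivity with $J_\sigma^g(x_0)=0$.

\subsection{Dependence on the size of $\Gamma$}

Let $\Gamma$ have length $\ell$, and suppose that its complement has length at least $\ell_0$. Parametrize $\Gamma$ by arc length $t$, and take convex data $f(t)=f_0(t/\ell)$ with a fixed profile $f_0$, as in the computations of \cite{SS22}. Then $Q(f)\asymp\ell^3$. At points whose distance from $\Gamma$ is bounded below, Corollary \ref{cor:lv} gives
\begin{equation}\label{eq:detH}
J_\sigma^g(x)\asymp\ell^3d(x),\qquad\det\mathbf H(x)\asymp\ell^6d(x)^2 .
\end{equation}
No choice of data with bounded amplitude improves these rates. Indeed $Q(f)\le\ell^3\|f\|_\infty^2$, and the upper bound in \eqref{eq:rates} does not use convexity.

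The piecewise constant test conductivity of \cite{SS22} is not H\"older continuous, but it equals one near $\T$ and is covered by Proposition \ref{prop:disc}. The proof of Corollary \ref{cor:lv} estimates $\mathcal I_g$ only. Hence \eqref{eq:detH} holds for this conductivity at a fixed distance from the interfaces. Up to the interfaces it holds a.e.\ with the additional factors $W_\gamma$ and $W_\gamma^2$.

\subsection{Neumann data}

Let $\Omega$ be $C^{1,\alpha}$, and prescribe currents $\sigma\nabla u_i\cdot\nu=j_i$, where $j=(j_1,j_2)\in L^2(\partial\Omega;\R^2)$ has mean zero. The stream functions solve the Dirichlet problem for the conductivity $\sigma/\det\sigma$, with a primitive $g$ of $j$ as boundary data. Moreover $\det D\tilde U=\det\sigma\,\det DU$. The map $\sigma\mapsto\sigma/\det\sigma$ is an involution on the set of conductivities. Consequently, the Jacobian is non-vanishing for all $\sigma$, in the sense of Theorem \ref{thm:char}(b), if and only if $g$ is convex up to the order of its components. For convex $g$ and Dini continuous $\sigma$, it is comparable to $\mathcal I_g$.

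If $j$ is supported in $\Gamma$, we may take $g=0$ outside $\Gamma$, and Corollary \ref{cor:lv} applies. This sharpens the sufficient condition of \cite{Sch24} to a necessary and sufficient one, and adds the rates \eqref{eq:rates}.

\section{Conclusions}

In two dimensions, convexity of the boundary data is necessary and sufficient for the Jacobian to be non-vanishing for every conductivity. For convex data and Dini continuous conductivities, the size of the Jacobian can be computed from the data alone, up to a constant. One can therefore compare candidate boundary functions by solving the Laplace equation or by evaluating \eqref{eq:I}. In limited view, the linear decay at the uncontrolled boundary and the cubic decay in the length of $\Gamma$ cannot be avoided by any choice of data with bounded amplitude.

We have considered symmetric conductivities only, and we have not tried to optimize the constants. When the conductivity has no regularity at the boundary, we obtain the criterion of Theorem \ref{thm:char} but no two-sided estimate.

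\begin{thebibliography}{BMN01}\small

\bibitem[ABD17]{ABD17} G.~S. Alberti, G. Bal and M. Di Cristo, Critical points for elliptic equations with prescribed boundary conditions, \emph{Arch. Ration. Mech. Anal.} 226 (2017).

\bibitem[AC18]{AC18} G.~S. Alberti and Y. Capdeboscq, \emph{Lectures on elliptic methods for hybrid inverse problems}, Soci\'et\'e Math\'ematique de France, 2018.

\bibitem[AM94]{AM94} G. Alessandrini and R. Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, \emph{SIAM J. Math. Anal.} 25 (1994).

\bibitem[AN01]{AN01} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 155--171.

\bibitem[AN09]{AN09} G. Alessandrini and V. Nesi, Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds, \emph{Ann. Acad. Sci. Fenn. Math.} 34 (2009), 47--67.

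\bibitem[AN14]{AN14} G. Alessandrini and V. Nesi, Estimates for the dilatation of $\sigma$-harmonic mappings, \emph{Rend. Mat. Appl.} (7) 35 (2014).

\bibitem[AN15]{AN15} G. Alessandrini and V. Nesi, Quantitative estimates on Jacobians for hybrid inverse problems, arXiv:1501.03005.

\bibitem[AN19]{AN21} G. Alessandrini and V. Nesi, Globally diffeomorphic $\sigma$-harmonic mappings, arXiv:1906.00902.

\bibitem[AN20]{AN20} G. Alessandrini and V. Nesi, Breaking through borders with $\sigma$-harmonic mappings, \emph{Le Matematiche} 75 (2020), 57--66.

\bibitem[Amm08]{Amm08} H. Ammari, E. Bonnetier, Y. Capdeboscq, M. Tanter and M. Fink, Electrical impedance tomography by elastic deformation, \emph{SIAM J. Appl. Math.} 68 (2008).

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

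\bibitem[BMN01]{BMN01} P. Bauman, A. Marini and V. Nesi, Univalent solutions of an elliptic system of partial differential equations arising in homogenization, \emph{Indiana Univ. Math. J.} 50 (2001).

\bibitem[DK17]{DK17} H. Dong and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017).

\bibitem[Dur04]{Dur04} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem[Fom01]{Fom01} S. Fomin, Loop-erased walks and total positivity, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem[IM98]{IM98} D. Ingerman and J.~A. Morrow, On a characterization of the kernel of the Dirichlet-to-Neumann map for a planar region, \emph{SIAM J. Math. Anal.} 29 (1998).

\bibitem[JKS22]{JKS22} B. Jensen, K. Knudsen and H. Schl\"uter, Conductivity reconstruction from power density data in limited view, arXiv:2202.12370.

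\bibitem[LV73]{LV73} O. Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[LSW63]{LSW63} W. Littman, G. Stampacchia and H.~F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 17 (1963).

\bibitem[MB12]{MB12} F. Monard and G. Bal, Inverse diffusion problems with redundant internal information, \emph{Inverse Probl. Imaging} 6 (2012).

\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[SS22]{SS22} M. Salo and H. Schl\"uter, Jacobian of solutions to the conductivity equation in limited view, arXiv:2207.03849.

\bibitem[Sch24]{Sch24} H. Schl\"uter, Feasibility of hybrid inverse problems in limited view, arXiv:2411.06246.

\bibitem[Wal29]{Wal29} J.~L. Walsh, The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions, \emph{Bull. Amer. Math. Soc.} 35 (1929).

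\end{thebibliography}

\end{document}
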